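\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb,xspace}
\usepackage[T1]{fontenc}

\newcommand{\spr}{{\sc SPR}\xspace}
\newcommand{\mspr}{{\sc Min-SPR}\xspace}
\newcommand{\orbit}{{\sc Word Orbit}\xspace}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{fact}{Fact}

\begin{document}
\title{Reconfiguring shortest paths and independent sets\\ in graphs of small treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how narrow a graph can be while reconfiguration in it remains hard. We prove that reconfigurability of shortest paths is PSPACE-complete in bipartite $3$-degenerate graphs of treewidth at most five. In the same graphs, it is NP-hard to distinguish pairs of paths joined by a polynomially long sequence from pairs joined by none. Hardness was previously known for an unspecified constant treewidth, and treewidth two is polynomial. We also prove that reconfigurability of independent sets is PSPACE-complete in graphs of treewidth at most four, in all three standard models; there, only NP-hardness was known. Both results come from simulating a group presentation by a chain of a few small gadgets.
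\end{abstract}

\section{Introduction}\label{sec:intro}
Many networks are long and narrow: a few parallel lines run from one end to the other, with occasional connections between them. Graphs of small treewidth model this situation, and most optimization problems are easy on them, since the two sides of a small separator have little to tell each other. This reasoning fails when a solution is already in use and must be changed gradually. A route can pass through a separator in only a few ways at any one moment, but it can switch among them many times, and the order of the switches can carry a long message.

Questions of this kind belong to the framework of \emph{reconfiguration}~\cite{Ito11}. Kami\'nski, Medvedev and Milani\v c~\cite{KMM} introduced it for shortest paths, calling two shortest $(s,t)$-paths adjacent when they differ in one vertex. The \spr problem asks whether two given shortest paths are joined by a sequence of such steps, and \mspr asks whether $k$ steps suffice. They showed that exponentially many steps may be needed, and that \mspr is NP-hard even for polynomially bounded $k$. They also compared three rules for moving the tokens of an independent set: sliding along an edge (TS), jumping to any vertex (TJ), and addition and removal above a size threshold (TAR).

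Bonsma then proved that \spr is PSPACE-complete~\cite{Bonsma13}, and that it is polynomial in planar graphs~\cite{Bonsma17}, which include all graphs of treewidth two. Further graph classes were treated in~\cite{Gajjar}. The strongest hardness result in terms of width is due to Wrochna~\cite{Wrochna18}: there is a constant $b$ such that \spr is PSPACE-complete in graphs of bandwidth, and hence treewidth, at most $b$. This constant depends on a Turing machine for a PSPACE-complete language and is not explicit. Bousquet et al.~\cite{Tape} obtained the explicit treewidth bound $12$ for sliding dominating sets, and noted that finding such a bound is open for shortest paths. In another direction, Bousquet, Gajjar, Lahiri and Mouawad~\cite{BGLM} proved parameterized hardness for constant degeneracy and asked for the complexity of \spr and \mspr in $2$-, $3$- and $4$-degenerate graphs.

For independent sets, PSPACE-completeness also holds at an unspecified constant bandwidth~\cite{Wrochna18,Zanden}. Very recently, Abbas, Hamieh, Mouawad and Slim~\cite{AHMS} proved that TS and TJ are NP-hard at treewidth four. They left open whether these problems are PSPACE-hard there.

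In this paper, we prove that \spr is PSPACE-complete in bipartite $3$-degenerate graphs of treewidth at most five, pathwidth at most six and bandwidth at most $18$ (Section~\ref{sec:spr}). The same reduction strengthens the hardness theorem of~\cite{KMM}: in these graphs it is NP-hard to decide whether the distance between two shortest paths is polynomially bounded or infinite. Thus only treewidths three and four remain open for \spr, and the question of~\cite{BGLM} is answered for degeneracy three and four. We also prove that TS, TJ and TAR are PSPACE-complete at treewidth four, which answers the question of~\cite{AHMS} (Section~\ref{sec:is}).

Both proofs rest on one construction (Section~\ref{sec:chains}), in which the history of a separator is read as an element of a free group. Invariants of this type have been used to design algorithms for recoloring~\cite{CHJ,Wrochna20}, and the reduction of~\cite{AHMS} counts the turns of a token around a triangle. We use a group of rank three, which is large enough to hold a computation. The algebraic ingredients are classical. We represent equality in a group by a subgroup of a product of two free groups, as Mihailova did~\cite{Mihailova}; we simulate rewriting in an HNN extension~\cite{LS}; and we pass to two generators by the wreath product method of B.~H.~Neumann and H.~Neumann~\cite{NN}. Our contribution is to realize these steps, in polynomial space, across separators of three or four vertices.

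\section{Chains of gadgets}\label{sec:chains}

\subsection{Gadgets, buffers and kits}
Fix a finite graph $\Gamma$ with a root $o$. A \emph{backtrack} in a walk is a subwalk $u,v,u$, and deleting it means replacing it by $u$. The closed walks at $o$, taken up to inserting and deleting backtracks, form the fundamental group $\Pi$ of $\Gamma$. This group is free. Given a spanning tree, it has a basis with one closed walk for each edge outside the tree. We write $p\sim q$ when two closed walks represent the same element.

A \emph{gadget} is a finite rooted graph $R$, whose vertices and edges are called \emph{states} and \emph{moves}. Each state has a \emph{left value} and a \emph{right value} in $V(\Gamma)$, and both values of the root are $o$. We require that a move changes at most one of the two values, and that it changes it along an edge of $\Gamma$.

A walk in $R$ therefore has a \emph{left trace} and a \emph{right trace}, which are the walks in $\Gamma$ performed by the two values. We say that $R$ \emph{carries} $(p,q)$ if some closed walk at its root has left trace $p$ and right trace $q$. The carried pairs represent a subgroup $[R]$ of $\Pi\times\Pi$, the \emph{relation} of $R$. It is generated by the traces of a basis of the fundamental group of $R$. Relations are composed from left to right.

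The \emph{concatenation} $RS$ is the gadget whose states are the pairs consisting of a state of $R$ and a state of $S$, with the right value of the first equal to the left value of the second. A move of $RS$ is either a move of one of the two gadgets that keeps this shared value, or a pair of moves that change it in the same way. The root is the pair of roots, and the left and right values are the two outer ones. Concatenation is associative.

\begin{lemma}\label{lem:glue}
A walk in $R$ and a walk in $S$ are the two projections of a walk in $RS$ if and only if the right trace of the first equals the left trace of the second. In particular, $[RS]\subseteq[R]\circ[S]$, and if $R$ carries $(p,q)$ and $S$ carries $(q,r)$, then $RS$ carries $(p,r)$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, follow each walk up to its next change of the shared value, make the two changes together, and repeat.
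\qed
\end{proof}

Lemma~\ref{lem:glue} needs equal traces, and equivalent ones do not suffice. The following gadgets absorb the difference. A \emph{buffer} is a gadget $B$ such that $[B]\subseteq\{(g,g)\mid g\in\Pi\}$ and $B$ carries every pair of closed walks of positive length that are equal or differ by one backtrack.

\begin{lemma}\label{lem:buffer}
Let $B$ be a buffer, and let $p\sim q$ have positive lengths at most $L-2$. Then the concatenation $B^L$ of $L$ copies of $B$ carries $(p,q)$.
\end{lemma}
\begin{proof}
Put a backtrack in front of $p$. Behind it, delete backtracks until $p$ is reduced, and then insert backtracks to obtain $q$. Finally delete the first backtrack. This takes at most $L$ steps, and every intermediate walk has positive length. Use one copy of $B$ for each step, and let the remaining copies carry $(q,q)$.
\qed
\end{proof}

Let $a,b,c\in\Pi$ freely generate a subgroup $F$. We need four subgroups of $F\times F$:
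\begin{align*}
\mathsf E&=\gen{(a,a),(c,c)}, & \mathsf K&=\gen{(a,a),(b,b),(c,c),(c,1)},\\
\mathsf N&=\gen{(a,a),(b,b),(c,ca)}, & \mathsf N'&=\gen{(a,ab),(b,b),(c,c)}.
\end{align*}
Given a finite set of gadgets, a \emph{chain} is any concatenation of its members. The set is a \emph{kit} if the following hold.
\begin{enumerate}
\item[(K1)] The relation of each member contains a pair with both entries different from $1$, and its inverse relation is again the relation of a member.
\item[(K2)] Some chain $B$ is a buffer.
\item[(K3)] Each of $\mathsf E,\mathsf K,\mathsf N,\mathsf N'$ is a composition of relations of members.
\end{enumerate}
For $w\in\gen{a,b}$, let $\nu_w$ be the automorphism of $F$ that fixes $a$ and $b$ and sends $c$ to $cw$.

\begin{lemma}\label{lem:kit}
Every kit has chains $E$, $K$ and $N_x$, for $x\in\{a^{\pm1},b^{\pm1}\}$, such that $[E]=\mathsf E$, $[K]=\mathsf K$, and $[N_x]$ is the graph of $\nu_x$.
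\end{lemma}
\begin{proof}
The relation $\mathsf N$ is the graph of $\nu_a$, and $\mathsf N'$ is the graph of an automorphism $\mu$. Applying $\mu^{-1},\nu_a,\mu,\nu_a^{-1}$ in this order fixes $a$ and $b$ and sends $c$ to $cb$. So, by (K1) and (K3), each of the six required relations is a composition $[R_1]\circ\cdots\circ[R_h]$ of relations of members. Each is also finitely generated.

For every generator $(g_0,g_h)$, choose $g_1,\ldots,g_{h-1}$ and closed walks in the $R_i$ whose traces represent $(g_{i-1},g_i)$. We may assume that all these traces have positive length, by prefixing a walk given by (K1) followed by its reverse. By Lemmas~\ref{lem:glue} and~\ref{lem:buffer}, for large $L$ the relation of $R_1B^LR_2\cdots B^LR_h$ contains every generator. By Lemma~\ref{lem:glue}, it is contained in the composition.
\qed
\end{proof}

\subsection{A hard problem and its group}
An instance of \orbit consists of a finite alphabet $\Sigma$, partial injective maps $f_1,\ldots,f_m$ from $\Sigma$ to itself, and words $U,V\in\Sigma^n$, where $m,n\geq1$. A \emph{step} applies one map $f_j$ or $f_j^{-1}$ to all letters of the current word, and is allowed if that map is defined on all of them. The question is whether $V$ is reachable from $U$. This is essentially the intersection problem for inverse automata of Birget, Margolis, Meakin and Weil~\cite{BMMW}. We include a proof of the version we need.

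\begin{lemma}\label{lem:orbit}
\orbit is PSPACE-hard. It is also NP-hard to distinguish instances solvable in at most $|\Sigma|$ steps from unsolvable ones.
\end{lemma}
\begin{proof}
For the first claim we reduce from \spr in general graphs, which is PSPACE-hard~\cite{Bonsma13}. Let $\Sigma$ consist of the vertices on shortest $(s,t)$-paths, divided into layers by their distance from $s$, and let $U,V$ be the two paths. Take distinct vertices $u,v$ of one layer with common neighbors $x$ and $y$ in the previous and the next layer. Introduce a map that sends $u$ to $v$, fixes $x$, $y$ and all vertices outside these three layers, and is undefined elsewhere. Doing this for all choices of $u,v,x,y$ makes the steps exactly the reconfiguration steps.

For the second claim, take a CNF formula with $n$ variables and $q\geq1$ clauses. The letter $(i,v,h)$, where $1\le i\le n$, $v\in\{0,1\}$ and $0\le h\le q$, says that variable $i$ has value $v$ at stage $h$. For each $i$, introduce a map that is defined on stages $0$ and $q$ and flips the value of variable $i$ only. Whenever value $v$ of variable $i$ satisfies clause $h$, introduce a map that raises the stage by one and is defined on all letters of stage $h-1$ except $(i,1-v,h-1)$. Let $U$ and $V$ list all variables with value $0$, at stages $0$ and $q$ respectively.

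A satisfying assignment gives a solution with at most $2n+q\le|\Sigma|$ steps. Conversely, in any solution, consider the first visit to stage $q$ and the last visit to stage $0$ before it. Between them the values do not change, and every clause is checked.
\qed
\end{proof}

Given an instance, define the group
$$A=\gen{\Sigma,\tau_1,\ldots,\tau_m\mid \tau_j^{-1}\sigma\tau_j=f_j(\sigma)\text{ whenever $f_j(\sigma)$ is defined}},$$
and let $T=\gen{\tau_1,\ldots,\tau_m}$. This is an HNN extension of the free group $F(\Sigma)$, so two standard facts apply~\cite[Chapter~IV.2]{LS}. First, $F(\Sigma)$ embeds in $A$. Second, by Britton's lemma, a word that represents $1$ and contains some $\tau_i^{\pm1}$ has a subword $\tau_j^{-\varepsilon}w\tau_j^{\varepsilon}$, where $\varepsilon=\pm1$ and $w\in F(\Sigma)$ lies in the subgroup generated by the domain of $f_j^{\varepsilon}$.

\begin{lemma}\label{lem:britton}
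We have $V\notin T$. If $V\in TUT$, then $V$ is reachable from $U$.
\end{lemma}
\begin{proof}
The homomorphism $A\to\ZZ$ that sends $\Sigma$ to $1$ and each $\tau_j$ to $0$ shows that $V\notin T$.

Suppose that $V=g^{-1}Uh$ with $g,h\in T$. Erasing the letters of $\Sigma$ retracts $A$ onto $T$, so $g=h$. Write $g$ as a reduced word in the $\tau_j$, and use induction on its length. If it is empty, then $U=V$. Otherwise let $\tau_j^\varepsilon$ be its first letter. In $g^{-1}UgV^{-1}$, the subword given by Britton's lemma can only be $\tau_j^{-\varepsilon}U\tau_j^{\varepsilon}$. Since $U$ is a reduced word of $F(\Sigma)$, all its letters lie in the domain of $f_j^\varepsilon$. Apply this step to $U$ and continue with the rest of $g$.
\qed
\end{proof}

We now rewrite this group over the letters $a$ and $b$. List the generators of $A$ as $g_1,g_2,\ldots$, write $[g,h]=ghg^{-1}h^{-1}$, and define the words
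\begin{gather*}
w_{g_k}=[b,\;a^{2k-1}ba^{-(2k-1)}],\qquad y=\prod_{j=1}^m a^{-j}w_{\tau_j}a^j,\\
\theta_j=a^jya^{-j},\qquad r_{j,\sigma}=\theta_j^{-1}w_\sigma^{-1}\theta_jw_{f_j(\sigma)}.
\end{gather*}
The words $r_{j,\sigma}$, for $\sigma$ in the domain of $f_j$, are the \emph{relators}. For $X=\sigma_1\cdots\sigma_n$ let $w_X=w_{\sigma_1}\cdots w_{\sigma_n}$. All these words have polynomial length.

\begin{lemma}\label{lem:psi}
There is a homomorphism $\psi$ from $F$ to a group that sends $c$ and all relators to $1$ and has the following property, where $H=\psi(\gen{a,y})$. If $\psi(w_V)\in H\psi(w_U)H$, then $V$ is reachable from $U$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the group of permutations of $A\times\ZZ$, composed from left to right. Identify $g\in A$ with the permutation $(x,h)\mapsto(xg,h)$. If $\zeta$ is the permutation $(x,h)\mapsto(x,h+1)$ and $\tilde g$ is $(x,h)\mapsto(xg^h,h)$, then $[\zeta,\tilde g]=g$.

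Take the group of all functions $\phi\colon\ZZ\to\mathcal S$ under pointwise multiplication, and form its semidirect product with an infinite cyclic group $\gen\alpha$, where $(\alpha\phi\alpha^{-1})(i)=\phi(i+1)$. Define $\beta$ by $\beta(0)=\zeta$, by $\beta(2k-1)=\tilde g_k$ for each generator $g_k$, and by $\beta(i)=1$ elsewhere. Put $\psi(a)=\alpha$, $\psi(b)=\beta$ and $\psi(c)=1$.

The value of $\psi(w_{g_k})$ at $i$ is $[\beta(i),\beta(i+2k-1)]$. One of the two arguments is even, and $\beta$ is trivial on all negative numbers and on all even numbers except $0$. So this value is $1$ for $i\neq0$, and it is $g_k$ for $i=0$. Hence $\psi(w_g)=\delta_g$ for each generator $g$, where $\delta_g$ denotes the function with value $g$ at $0$ and value $1$ elsewhere.

It follows that $\psi(y)$ has value $\tau_j$ at $j$, for $1\le j\le m$, and is trivial elsewhere. Thus $\psi(\theta_j)$ is a function with value $\tau_j$ at $0$, which gives $\psi(r_{j,\sigma})=1$.

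Every element of $H$ is a product of a power of $\alpha$ and a function with values in $T$, in either order. So the hypothesis gives $\delta_V=\phi\,\alpha^k\delta_U\alpha^{-k}\phi'$ for two such functions $\phi,\phi'$. Evaluating at $0$ yields $V\in T$ if $k\neq0$, and $V\in TUT$ if $k=0$. Lemma~\ref{lem:britton} completes the proof.
\qed
\end{proof}

\subsection{PSPACE-hardness of chains}
Fix a kit, a buffer $B$, and the chains of Lemma~\ref{lem:kit}. Fix also closed walks representing $a$, $b$ and $c$. Concatenating them and their reverses assigns a closed walk $p(u)$ to every word $u$ over $a^{\pm1},b^{\pm1},c^{\pm1}$. A gadget \emph{rewrites} $u$ into $v$ if it carries $(p(u),p(v))$. By Lemma~\ref{lem:glue}, rewritings can be composed.

Let $\ell$ be $2n+6$ times the largest length of a word $w_\sigma$ or $\theta_j$. For each of the six chains $R$ of Lemma~\ref{lem:kit}, put $\hat R=B^LRB^L$, where $L$ is a sufficiently large constant multiple of $\ell$. Then $[\hat R]\subseteq[R]$.

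\begin{fact}\label{fct:rewrite}
Let $u$ and $v$ be nonempty words of length at most $\ell$.
\begin{enumerate}
\item If $u$ contains no $b^{\pm1}$, then $\hat E$ rewrites $u$ into itself.
\item If $v$ is equal in $F$ to $u$, or to a word obtained from $u$ by inserting or deleting one letter $c$, then $\hat K$ rewrites $u$ into $v$.
\item If $v=\nu_x(u)$ in $F$, then $\hat N_x$ rewrites $u$ into $v$.
\end{enumerate}
The corresponding closed walks can be found in polynomial time.
\end{fact}
Indeed, in each case $(u,v)$ is a product of $O(\ell)$ generators of the relation and their inverses. Concatenating fixed closed walks for them, we see that $R$ carries a pair of walks of positive length $O(\ell)$ representing $(u,v)$. Lemma~\ref{lem:buffer} does the rest. In each copy of the fixed gadget $B$, a walk with prescribed traces can be found by breadth-first search.

For a word $w=x_1\cdots x_k$ over $a^{\pm1},b^{\pm1}$, put $\hat N_w=\hat N_{x_k}\cdots\hat N_{x_1}$. Its relation is contained in the graph of $\nu_w$. Let
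$$Y=\hat E\,\hat N_y\,\hat K,\qquad Z=\hat K\,\hat N_{y^{-1}}\,\hat E.$$
Concatenate the \emph{blocks} $\hat K\hat N_r\hat K$ over all relators $r$, and let $M$ consist of $n$ copies of the result. The chain of our reduction is $YMZ$, and it has polynomially many members.

For each $X\in\Sigma^n$, Fact~\ref{fct:rewrite} shows that $Z$ rewrites $w_Xw_X^{-1}$ into $aa^{-1}$. Stop the corresponding walk when its left trace is $p(w_X)$, and call the state reached $z_X$. Let $C_X$ be the state of $YMZ$ in which $YM$ is at its root and $Z$ is at $z_X$. We ask whether $C_U$ and $C_V$ are connected.

Informally, $Z$ stores the current word as a walk that has been started and not yet undone. The two ends of the chain can produce and absorb the names $\theta_j$ of the maps, but not the stored word. The middle part $M$ passes the stored word across $\theta_j$, one letter at a time, and each letter $\sigma$ comes out as $f_j(\sigma)$. We begin with soundness.

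\begin{lemma}\label{lem:sound}
If $C_U$ and $C_V$ are connected, then $V$ is reachable from $U$.
\end{lemma}
\begin{proof}
Since $\psi(c)=1$, the two entries of any pair in $\mathsf K$ have the same image under $\psi$. For a relator $r$ we have $\psi(\nu_r(g))=\psi(g)$ for all $g\in F$, so the same is true of the pairs in $[M]$. Also, $\nu_y$ maps $\gen{a,c}$ onto $\gen{a,cy}$, whose image under $\psi$ is $H$. Consequently $\psi$ maps the right entry of every pair in $[YM]$, and the left entry of every pair in $[Z]$, into $H$.

A walk from $C_U$ to $C_V$ projects to a closed walk in $YM$ and to a walk from $z_U$ to $z_V$ in $Z$. Let $g$ be the element represented by their shared trace. The first projection gives $\psi(g)\in H$. The second extends to a closed walk at the root of $Z$ whose left trace represents $w_Ugw_V^{-1}$, so $\psi(w_Ugw_V^{-1})\in H$. Thus $\psi(w_V)\in H\psi(w_U)H$, and Lemma~\ref{lem:psi} applies.
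\qed
\end{proof}

Next we show completeness.

\begin{lemma}\label{lem:complete}
If $X'$ is obtained from $X$ by one step, then $C_X$ and $C_{X'}$ are joined by a walk of polynomial length.
\end{lemma}
\begin{proof}
Walks can be reversed, so assume that the step applies $f_j$. All words below have length at most $\ell$, and we use Fact~\ref{fct:rewrite} throughout.

The chain $Y$ rewrites $a^jca^{-j}$ into $\theta_j$, by way of $a^jcya^{-j}$. In the same way, $Z$ rewrites $\theta_j$ into $a^jca^{-j}$. The block of a relator $r$ rewrites a word $uv$ over $a^{\pm1},b^{\pm1}$ into itself. By way of $ucv$ and $ucrv$, it also rewrites $uv$ into any word equal in $F$ to $urv$.

Let $X=\sigma_1\cdots\sigma_n$. In $F$ we have $\theta_jr_{j,\sigma}=w_\sigma^{-1}\theta_jw_{f_j(\sigma)}$. We insert the relators for $\sigma_n,\ldots,\sigma_1$ in turn, each immediately after the central $\theta_j$, using one of the $n$ copies in $M$ for each. This shows that $M$ rewrites $\theta_j$ into $w_X^{-1}\theta_jw_{X'}$. So $YM$ has a closed walk with right trace $p(w_X^{-1}\theta_jw_{X'})$.

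In $Z$, go from $z_X$ back to the root, follow a closed walk with left trace $p(\theta_j)$, and go on to $z_{X'}$. The left trace of this walk is also $p(w_X^{-1}\theta_jw_{X'})$. Lemma~\ref{lem:glue} combines the two walks.
\qed
\end{proof}

The chain and the states $C_U,C_V$ can be computed in polynomial time, and both states have left value $o$. Lemmas~\ref{lem:orbit}, \ref{lem:sound} and~\ref{lem:complete} now give the following.

\begin{theorem}\label{thm:chain}
Fix any kit. Given a chain, as a list of members, and two of its states with left value $o$, it is PSPACE-hard to decide whether the states are connected. Given also an integer $k$ in unary, it is NP-hard to distinguish states at distance at most $k$ from states that are not connected.
\end{theorem}

\section{Shortest path reconfiguration}\label{sec:spr}

\subsection{A kit over four vertices}
Let $\Gamma$ be the complete graph on $\{0,1,2,3\}$, with root $0$. Its fundamental group has the basis
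$$a=(0,1,2,0),\qquad b=(0,2,3,0),\qquad c=(0,3,1,0).$$
In the following gadgets, a state is a pair $ij$ with left value $i$ and right value $j$. The root is $00$, and each move changes exactly one coordinate.
\begin{itemize}
\item $W$ is the union of the paths $(ii,ij,jj)$ over all $i>j$.
\item $W_E$ is $W$ without the state $32$.
\item $W_K$ is $W$ with an additional move between $30$ and $10$.
\item $W_N$ is the union of the six paths
\begin{gather*}
(00,01,11),\quad(00,20,22),\quad(00,30,33),\quad(11,21,22),\\
(22,23,33),\quad(33,31,32,12,10,11).
\end{gather*}
\item $W_{N'}$ is obtained from $W_N$ by the renaming $1\to2\to3\to1$.
\end{itemize}
The \emph{mirror image} $\overline R$ of a gadget $R$ has its left and right values exchanged.

\begin{lemma}\label{lem:kit4}
These five gadgets and their mirror images form a kit.
\end{lemma}
\begin{proof}
The graph $W$ is a subdivision of $\Gamma$, and both traces of each subdivided edge are that edge. So $[W]=\gen{(a,a),(b,b),(c,c)}$. Deleting $32$ removes the generator $(b,b)$, which gives $[W_E]=\mathsf E$. The additional move of $W_K$ closes the walk $(00,30,10,00)$, whose traces represent $(c,1)$, so $[W_K]=\mathsf K$.

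The graph $W_N$ is also a subdivision of $\Gamma$, and its first five paths behave as in $W$. The sixth has left trace $(3,1)$ and right trace $(3,1,2,0,1)$. Hence the closed walk through it with left trace $c$ has right trace $(0,3,1,2,0,1,0)\sim ca$, and $[W_N]=\mathsf N$. The renaming sends $a,b,c$ to $b,c,a$, so $[W_{N'}]=\mathsf N'$. This proves (K3), and (K1) follows by taking mirror images.

Both $W$ and $\overline W$ carry every pair $(p,p)$, by a walk that visits $uu$ whenever $p$ visits $u$. At such a visit, $W$ allows the detour $(uu,uv,uu)$ if $v<u$, and the detour $(uu,vu,uu)$ if $v>u$. In $\overline W$ the two conditions are exchanged. Thus any one backtrack can be added to either trace in one of the two gadgets, and $W\overline W$ is a buffer.
\qed
\end{proof}

\subsection{PSPACE-hardness of \spr}
Let $R_1\cdots R_\kappa$ be a chain over this kit. Its states are the sequences $(i_0,\ldots,i_\kappa)$ in which each $i_{h-1}i_h$ is a state of $R_h$. A move changes one entry, and it must be a move of each gadget that contains this entry.

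We build a graph $G$. Its \emph{main} vertices are the pairs $(h,i)$ with $0\le h\le\kappa$ and $0\le i\le3$. For each move $\{ij,i'j'\}$ of $R_h$, we add an \emph{auxiliary} vertex adjacent to $(h-1,i)$, $(h-1,i')$, $(h,j)$ and $(h,j')$. Since $i=i'$ or $j=j'$, this vertex has degree three. Finally, we join $s$ to the four vertices $(0,i)$ and $t$ to the four vertices $(\kappa,i)$.

Place $s$ in layer $0$, the vertices $(h,i)$ in layer $2h+1$, the auxiliary vertices of $R_h$ in layer $2h$, and $t$ in layer $2\kappa+2$. Every edge joins consecutive layers. Moreover, $(h-1,i)$ and $(h,j)$ have a common neighbor exactly when $ij$ is a state of $R_h$. Hence the shortest $(s,t)$-paths take one vertex from each layer, their main vertices describe states of the chain, and every state is described by some shortest path.

\begin{lemma}\label{lem:paths}
Two shortest paths are reconfigurable if and only if their states are connected. If the states are at distance $d$, then $3d+\kappa$ steps suffice.
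\end{lemma}
\begin{proof}
Replacing an auxiliary vertex does not change the state, and two paths with the same state are at distance at most $\kappa$.

Replacing $(h,i)$ by $(h,i')$ requires both neighbors of $(h,i)$ on the path to be adjacent to $(h,i')$. For $h\geq1$, the earlier neighbor has this property exactly when it is the auxiliary vertex of a move $\{i_{h-1}i,\,i_{h-1}i'\}$ of $R_h$. For $h<\kappa$, the same holds for the later neighbor and $R_{h+1}$. So every such replacement is a move of the chain. Conversely, a move of the chain is performed by first bringing in these at most two auxiliary vertices and then replacing the main vertex.
\qed
\end{proof}

\begin{lemma}\label{lem:width}
The graph $G$ is bipartite and $3$-degenerate. It has treewidth at most $5$, pathwidth at most $6$ and bandwidth at most $18$.
\end{lemma}
\begin{proof}
The parity of the layers gives a bipartition. Deleting the auxiliary vertices, which have degree three, leaves a forest. No gadget has more than $15$ moves, so two consecutive layers have at most $19$ vertices together. Listing the layers in order gives the bound on the bandwidth.

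Suppose that $R_h$ is one of $W,W_E,W_K,W_N$. Then every state $ij$ satisfies $j\le i+1$. For $q=0,1,2$, take the bag
$$\{(h-1,i)\mid i\geq q\}\cup\{(h,j)\mid j\le q+1\},$$
which has six vertices. The first of these bags contains all $(h-1,i)$, and the last contains all $(h,j)$. The neighbors of the auxiliary vertex of $\{ij,i'j'\}$ lie in the bag with $q=\min(i,i',2)$. For the other members of the kit, rename the vertices or reverse the order of the bags.

Put these bags in a row for $h=1,\ldots,\kappa$, with bags $N[s]$ and $N[t]$ at the two ends. Attaching a leaf bag $N[x]$ for each auxiliary vertex $x$ gives a tree decomposition of width $5$. If we instead add each $x$ to its own copy of the appropriate bag, we obtain a path decomposition of width $6$.
\qed
\end{proof}

Both \spr and \mspr can be solved in nondeterministic polynomial space, and so they belong to PSPACE. Together with Theorem~\ref{thm:chain} and Lemmas~\ref{lem:kit4}--\ref{lem:width}, this proves our main result.

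\begin{theorem}\label{thm:spr}
The \spr problem is PSPACE-complete in bipartite $3$-degenerate graphs of treewidth at most $5$, pathwidth at most $6$ and bandwidth at most $18$. In the same graphs, given $k$ in unary, it is NP-hard to distinguish shortest paths that are reconfigurable in at most $k$ steps from shortest paths that are not reconfigurable.
\end{theorem}

\begin{corollary}
In these graphs, \mspr is NP-complete if $k$ is given in unary, and PSPACE-complete if $k$ is given in binary.
\end{corollary}
For the second statement, take $k=2^{|V(G)|}$, which exceeds the number of shortest paths.

\section{Hardness of independent set reconfiguration}\label{sec:is}
The translation from shortest paths to independent sets in~\cite{KMM} turns each layer into a clique, which would make the treewidth too large. We therefore build a second kit. It describes a single walker that changes its surroundings, as in the motion planning problems of Demaine, Grosof, Lynch and Rudoy~\cite{DGLR}.

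\subsection{A kit over the cube}
A \emph{network} is a graph with a \emph{start node} and a set of \emph{bans}. Each edge holds a bit, and each ban specifies values for four edges. Given the bits, the start node is \emph{active} if an even number of its edges hold $1$. Any other node is active if an odd number of its edges hold $1$. The number of active nodes is always odd. A \emph{configuration} is an assignment of bits that matches no ban and has exactly one active node, where we place the \emph{walker}. Two configurations are adjacent if they differ in one bit. Equivalently, the walker crosses an edge and flips its bit.

A \emph{piece} is a network with nodes $v_0,\ldots,v_4$, start node $v_0$, and edges $l_i=v_0v_i$ and $r_i=v_iv_4$ for $i=1,2,3$. It may have one more edge $z$ between two of $v_1,v_2,v_3$. We regard a piece as a gadget over the $3$-cube $\Gamma$ with vertex set $Q=\{0,1\}^3$ and root $000$. The states are the configurations, the root is the all-zero assignment, and the two values are the bits of $(l_1,l_2,l_3)$ and of $(r_1,r_2,r_3)$.

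To concatenate pieces, delete $v_4$ from the first and $v_0$ from the second, and merge each $r_i$ of the first with $l_i$ of the second. For any assignment of bits, exactly one of the two deleted nodes would be active. So the merged network has one active node if and only if each of the two parts has one. It follows that a chain of pieces is the graph of configurations of the merged network.

We write a walk in a cube as the word of the coordinates that it flips. Take the spanning tree of $\Gamma$ formed by the paths $(000,100,110)$, $(000,010,011)$ and $(000,001,101,111)$. It gives the following basis of $\Pi$:
$$a=1212,\quad b=2323,\quad c=3131,\quad d=312321,\quad d'=312132.$$
We use two kinds of pieces.

The \emph{gate} $P_0$ has no edge $z$ and has the single ban $(l_1,l_2,l_3,r_3)=(1,0,0,1)$. Without the ban, its states would form the cube with each edge subdivided once, both traces following the cube. The ban removes the state that subdivides the edge $\{100,101\}$. Hence
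$$[P_0]=\{(g,g)\mid g\in\gen{a,b,d,d'}\}.$$

Now let $\{i,j,k\}=\{1,2,3\}$ and $Q_0,Q_1\subseteq Q$, with $000\in Q_0$. The \emph{rung piece} $P(i,j,Q_0,Q_1)$ has the edge $z=v_iv_j$. Its \emph{middle cut} consists of $r_i,l_j,l_k$ and $z$. Let $\xi\in Q$ have the bits of $r_i,l_j,l_k$ in coordinates $i,j,k$. We ban all values of the middle cut for which $\xi\notin Q_z$, where $z$ also denotes the bit of the edge $z$. The allowed pairs $(\xi,z)$ induce a subgraph $\Lambda$ of the $4$-cube. A closed walk $\omega$ at the origin of $\Lambda$ is a word over $1,2,3,z$. Let $\omega^h$ be this word with each $z$ replaced by $h$.

\begin{lemma}\label{lem:rung}
The piece $P(i,j,Q_0,Q_1)$ carries $(\omega^i,\omega^j)$ for every such $\omega$, and these pairs represent all elements of its relation.
\end{lemma}
\begin{proof}
Assign the route $(v_0,v_h,v_4)$ to each letter $h\in\{1,2,3\}$, and the route $(v_0,v_i,v_j,v_4)$ to $z$. Each of them crosses the middle cut once, on the edge corresponding to its letter. The \emph{standard route} of $\omega$ follows the routes of its letters, alternately forwards and backwards. The bits of the middle cut then follow $\omega$, so no ban is matched. Every letter occurs an even number of times, so all bits return to $0$. The traces are $\omega^i$ and $\omega^j$.

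Conversely, along any closed walk of the gadget the middle cut follows a closed walk $\omega$ in $\Lambda$. Removing the middle cut from the piece leaves two trees. Hence the route of the walker agrees with the standard route of $\omega$ up to backtracks, and so do its traces.
\qed
\end{proof}

Put $Q'=Q\setminus\{111\}$ and define
\begin{gather*}
P_E=P(1,2,Q'\setminus\{011\},\emptyset),\qquad P_K=P(3,1,Q',\{000,100\}),\\
P_j=P(3,j,Q',\{100,110\})\quad\text{for }j=1,2.
\end{gather*}
Let $Q^{\rm ev}$ and $Q^{\rm odd}$ be the sets of vectors of even and odd weight. We call the twelve pieces $P(i,j,Q,Q^{\rm ev})$ and $P(i,j,Q,Q^{\rm odd})$ \emph{loose}.

\begin{lemma}\label{lem:kitcube}
Take $P_0,P_1,P_2,P_E,P_K$ and the loose pieces, and close this set under the renaming $1\to2\to3\to1$ and under exchanging $i$ and $j$ in a rung piece. The result is a kit.
\end{lemma}
\begin{proof}
We compute the relations by Lemma~\ref{lem:rung}. The subgraphs induced by $Q'$ and $Q'\setminus\{011\}$ have fundamental groups $\gen{a,b,c}$ and $\gen{a,c}$. In particular, $[P_E]=\mathsf E$. For $P_K$, $P_1$ and $P_2$, the graph $\Lambda$ is the subgraph induced by $Q'$ with one path attached at both ends. So the relation is generated by $(a,a),(b,b),(c,c)$ and one further pair:
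$$\begin{array}{c|c|c|c}
\text{piece}&\ \text{new closed walk}\ &\text{left trace}&\text{right trace}\\\hline
P_K&z1z1&3131=c&1111\sim1\\
P_1&1z2z21&\ 132321\sim c^{-1}d\ &\ 112121\sim a^{-1}\\
P_2&1z2z21&132321\sim c^{-1}d&122221\sim1
\end{array}$$
Here the $1$ after the sign $\sim$ is the identity element. Thus $[P_K]=\mathsf K$. The relations $[P_1]$ and $[P_2]$ are the graphs of the homomorphisms on $\gen{a,b,c,d}$ that fix $a,b,c$ and send $d$ to $ca^{-1}$ and to $c$, respectively. Since $\gen{a,b,c,d}\cap\gen{a,b,d,d'}=\gen{a,b,d}$, we get
$$[P_1]^{-1}\circ[P_0]\circ[P_2]=\gen{(a,a),(b,b),(ca^{-1},c)}=\mathsf N.$$
Exchanging $i$ and $j$ inverts the relation of a rung piece, and $[P_0]$ is symmetric. The renaming sends $a,b,c$ to $b,c,a$, and hence $\mathsf N$ to $\mathsf N'$. Every member has one of $(a,a),(b,b),(c,c)$ in its relation. This proves (K1) and (K3).

We claim that the concatenation of the twelve loose pieces is a buffer. For a loose piece, $\Lambda$ is the cube with pendant vertices. So its relation is the diagonal, and it carries each $(p,p)$ by the standard route of $p$. Let $p$ have positive length, and let $q$ arise from $p$ by inserting $jj$ at a point where $p$ is at the vertex $\xi$. Let $i$ be a letter of $p$ next to this point. It remains to find a loose piece carrying $(p,q)$ and one carrying $(q,p)$. We add a detour to the standard route of $p$.

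Suppose first that $\xi$ has even weight, so that the walker is at $v_0$ at the point of insertion. Crossing $l_j$ twice gives $(q,p)$. To obtain $(p,q)$, start the detour at the neighboring visit to $v_i$, when the right value is also $\xi$. If $i=j$, cross $r_j$ twice. Otherwise cross $z,r_j,r_j,z$ in $P(i,j,Q,Q^{\rm ev})$. This is allowed because the other three bits of the middle cut form $\xi$ throughout.

If $\xi$ has odd weight, the walker is at $v_4$, and crossing $r_j$ twice gives $(p,q)$. To obtain $(q,p)$, start at the neighboring visit to $v_i$, when the left value is also $\xi$. If $i=j$, cross $l_j$ twice. Otherwise cross $z,l_j,l_j,z$ in $P(j,i,Q,Q^{\rm odd})$, where again the other three bits of the middle cut form $\xi$.
\qed
\end{proof}

\subsection{From networks to independent sets}
Let $D$ be the network of a chain over this kit. By Theorem~\ref{thm:chain}, it is PSPACE-hard to decide whether two configurations of $D$ with the walker at the start node are connected. Every node of $D$ has degree two or three. Every edge belongs to at most two pieces, and so it occurs in at most $32$ bans.

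We first subdivide $D$. Replace each edge by a path of $100$ or $101$ \emph{segments}, so that the total number $n'$ of nodes is odd. Since the graph is connected and $n'-1$ is even, we can find a set $J$ of segments that has even degree at the start node and odd degree at all other nodes. Along each path the segments are alternately in and out of $J$.

Order the bans piece by piece from left to right. For each ban and each of its four edges, choose a segment of that edge which belongs to $J$ if and only if the ban specifies the value $0$. Make these choices so that on each path they appear from left to right in the order of the bans, reading $z$ from $v_i$ to $v_j$. Transfer each ban to its four segments, and call the resulting network $D'$. A configuration of $D$ gives one of $D'$ by copying each bit to all segments of its edge.

\begin{lemma}\label{lem:subdivide}
Two configurations with the walker at the start node are connected in $D$ if and only if their copies are connected in $D'$.
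\end{lemma}
\begin{proof}
A ban contains at most one segment of any edge. So while the walker runs along one path of $D'$, each ban sees either the old or the new configuration of $D$. Thus every step in $D$ can be simulated.

Conversely, a shortest sequence in $D'$ never crosses a segment twice in succession. It therefore traverses whole paths, and its visits to the nodes of $D$ give a sequence in $D$.
\qed
\end{proof}

From now on we describe an assignment of bits by the symmetric difference $S$ of $J$ and the set of segments holding $1$. A node is active exactly when it has even degree in $S$, and a ban is matched exactly when all four of its segments lie in $S$.

We define a graph $G'$ as follows.
\begin{itemize}
\item Each segment is a vertex, and no two of these vertices are adjacent.
\item Each node $v$ has a clique with a vertex $v_e$ for each segment $e$ at $v$. We join $v_e$ to all segments at $v$ other than $e$.
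\item Each ban $\gamma$ has a clique with a vertex $\gamma_e$ for each of its four segments $e$. We join $\gamma_e$ to $e$.
\end{itemize}
The last item is the usual clause gadget, which is used with three vertices in~\cite{AHMS}.

\begin{lemma}\label{lem:tokens}
The sets of segments occupied by maximum independent sets of $G'$ are exactly the configurations of $D'$. Two maximum independent sets are TS-reconfigurable, or TJ-reconfigurable, if and only if their configurations are connected.
\end{lemma}
\begin{proof}
Let $I$ be an independent set and let $S$ be its set of segments. The \emph{weight} of a node is its degree in $S$ plus twice the number of tokens on its clique. The clique can hold a token only if this degree is at most one, so every weight is at most three. The weights sum to twice the number of tokens outside the ban cliques. As $n'$ is odd, this sum is at most $3n'-1$.

Hence $|I|$ is at most $(3n'-1)/2$ plus the number of bans. Equality means that every ban clique holds a token, one node has weight two, and all other nodes have weight three. In that case $S$ is a configuration. Conversely, every configuration extends to a set of this size, by placing a token on each ban clique and on the clique of each node of degree at most one in $S$. This proves the first claim.

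Two maximum sets with the same configuration occupy the same cliques. There are no edges between different cliques, so the two sets are connected by slides inside cliques.

A jump between maximum independent sets is a slide, since otherwise their union would be a larger independent set. Segments are pairwise nonadjacent, so a slide changes $S$ by at most one segment. It thus keeps the configuration or performs a step in $D'$.

Conversely, let $S$ and $S\cup\{e\}$ be configurations, with $e=uv\notin S$. The walker crosses $e$, so one end, say $v$, has even degree in $S$, and the other end $u$ has odd degree. The latter degree is one, so the clique of $u$ has a token on some $u_f$ with $f\neq e$, which is adjacent to $e$. If the clique of $v$ holds a token, then $v$ has degree zero in $S$, and we slide this token to $v_e$. For each ban $\gamma$ containing $e$, slide its token to some $\gamma_g$ with $g\notin S\cup\{e\}$. Now $u_f$ is the only occupied neighbor of $e$, and its token can slide to $e$. The step that removes $e$ is the reverse of this one.
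\qed
\end{proof}

\begin{lemma}\label{lem:tw4}
The graph $G'$ has treewidth at most four.
\end{lemma}
\begin{proof}
We first construct a path decomposition on the segments, with bags of size at most five, in which the segments of each node and of each ban share a bag. Sweep $D'$ from left to right, starting with the three segments at the start node. We keep one segment of each edge in the current cut of $D$, which has three or four edges. To \emph{advance} across a node of degree two, add the next segment and then drop the previous one.

In a rung piece, advance to the last segment of $l_i$. Add the first segments of $r_i$ and $z$, which makes five, and drop the segment of $l_i$. The current cut is now the middle cut. Advance to the four segments of each of its bans in turn. Then advance to the last segments of $z$ and $l_j$, add the first segment of $r_j$, and drop those two. Finally, advance across $v_k$.

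In a gate, say with a ban on $l_1,l_2,l_3,r_3$, advance to the three chosen segments of $l_1,l_2,l_3$. Retain the last of them while advancing through $v_3$ to the chosen segment of $r_3$. These bags also have size at most five. Then drop the retained segment and advance across $v_1$ and $v_2$. The sweep ends with the three segments at the last node.

It remains to attach the cliques. For a ban $\gamma$ on $e_1,\ldots,e_4$, attach the path of bags
$$\{e_1,\ldots,e_q,\gamma_{e_q},\ldots,\gamma_{e_4}\},\qquad q=4,3,2,1,$$
to a bag containing its segments. For a node $v$ with segments $e,f,g$, attach the bag $\{e,f,g,v_e,v_f\}$, followed by $\{e,f,v_e,v_f,v_g\}$. For a node with two segments $e,f$, attach $\{e,f,v_e,v_f\}$. All bags have at most five vertices.
\qed
\end{proof}

Two independent sets of size $k$ are TJ-reconfigurable if and only if they are TAR-reconfigurable through sets of size at least $k-1$~\cite[Section~3]{KMM}. All three problems belong to PSPACE, and $G'$ is built in polynomial time. Theorem~\ref{thm:chain} and Lemmas~\ref{lem:kitcube}--\ref{lem:tw4} therefore give the following.

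\begin{theorem}\label{thm:is}
The TS, TJ and TAR problems are PSPACE-complete in graphs of treewidth at most four, even when the two given independent sets are maximum.
\end{theorem}

\section{Concluding remarks}
We have shown that reconfiguration of shortest paths is PSPACE-complete at treewidth five, and reconfiguration of independent sets at treewidth four. We do not know whether these bounds are optimal. For shortest paths the open cases are treewidth three, treewidth four and degeneracy two. For independent sets they are treewidth two and treewidth three.

Theorem~\ref{thm:chain} does not refer to either problem. To apply it elsewhere, one needs only a buffer and gadgets for four fixed relations, which is a finite task. It would be interesting to know which widths this gives for other reconfiguration problems, such as dominating sets and colorings.

\end{document}
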